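\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Ph}{\widehat{\mathcal{P}}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bc}{{\bullet}}
\newcommand{\wc}{{\circ}}
\newcommand{\bt}{{\blacktriangle}}
\newcommand{\wt}{{\vartriangle}}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\DTL}{\mathbb{D}TL}

\tikzset{bdot/.style={circle,draw,fill=black,inner sep=1.5pt},
wdot/.style={circle,draw,fill=white,inner sep=1.5pt}}

\begin{document}

\title[Faithfulness of the type affine $C$ diagram calculus]{A short proof of faithfulness for the \\ type affine $C$ diagram calculus}
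\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ernst proved that the generalized Temperley--Lieb algebra of type affine $C$ is isomorphic to an algebra of decorated diagrams, with the monomial basis corresponding to the admissible diagrams. We give a short proof in which each fully commutative element is read directly from its diagram. The main observation is that, for an alternating word, the edges change direction only at the two walls, and the triangular decorations record these changes.
\end{abstract}

\maketitle

\section{Introduction}

The algebra of Temperley and Lieb~\cite{TL} has a familiar basis of planar diagrams~\cite{Kauffman}. Graham~\cite{Graham} attached a similar algebra to every Coxeter system, with a basis indexed by the fully commutative elements. Diagrammatic models were then found in types $B$ and $D$ by Green~\cite{Green1998} and in type affine $A$ by Fan and Green~\cite{FG}.

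In type $\Ct_n$, Ernst~\cite{ErnstI} constructed a diagram algebra $\DTL(\Ct_n)$, a basis of ``admissible'' diagrams for it, and a surjection $\theta:\TL(\Ct_n)\to\DTL(\Ct_n)$. The main theorem of the sequel~\cite{ErnstII} says that $\theta$ is an isomorphism and matches the monomial basis with the admissible diagrams. Its proof is an induction along weak star reductions, starting from the classification of non-cancellable elements in~\cite{Ernst2010}, and Ernst asked whether there is a shorter one. Biagioli, Calussi and Fatabbi~\cite{BCF} responded with a second proof. They start from the classification of fully commutative heaps by Biagioli, Jouhet and Nadeau~\cite{BJN}, reduce each heap to type $A$ by one algorithm, and restore the loops and decorations by another, which is built on a family of ``snake paths'' in the heap.

We prove the theorem (Theorem~\ref{thm:main}) without reducing to shorter elements or to type $A$. Stack the generating diagrams along a word in which adjacent generators alternate. Each edge then moves between the two walls like a billiard ball and acquires one triangle at every bounce. The finished diagram therefore remembers the whole route of every edge, and the routes determine the word up to commutation. The remaining fully commutative words are easy to handle. Either they are zigzags, which can be read from the order of their decorations, or they come from an alternating word by inserting a peak at one or both sides, and a peak only adds a triangle to an outer edge.

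Several ingredients have earlier sources. In types $A$ and affine $A$, generators are counted by the crossings of a diagram with vertical lines; see~\cite[Lemma~3.3]{Green1998} and~\cite[Lemma~4.3.5]{FG}. The latter also shows that edges never double back, and Lemma~\ref{lem:alternating} adapts this idea to reflecting walls. Related methods for factoring diagrams appear in~\cite{EHS} for type $A$ and in~\cite{BFS} for types affine $B$ and $D$. The division into alternating words, peaks and zigzags is that of~\cite[Theorem~3.4]{BJN}, with precursors in~\cite[\S3]{ErnstII}, and it is also used in~\cite{BCF}. We include a short proof of the part that we need. Thus our proof of faithfulness relies only on the constructions of the two algebras. The basis theorem of~\cite{ErnstI} is used once, after faithfulness is proved, to identify our diagrams with the admissible ones.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:comb} describes the fully commutative words, and Section~\ref{sec:diagrams} recalls the diagram algebra. The theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:closing} notes some consequences of the proof.

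\section{Preliminaries}\label{sec:prelim}

\subsection{Fully commutative elements}

Fix $n\geq 2$. We write expressions in the Coxeter generators $s_1,\dots,s_{n+1}$ of type $\Ct_n$ as \emph{words} in the letters $1,\dots,n+1$. A \emph{subword} always consists of consecutive letters. The \emph{restriction} $w|_{i,j}$ is obtained from $w$ by deleting all letters other than $i$ and $j$. Two letters \emph{commute} if they differ by more than $1$. Two words are \emph{equivalent}, written $w\sim w'$, if they are related by interchanges of neighboring letters that commute.

A word is \emph{fully commutative} (FC) if no equivalent word has any of the following \emph{forbidden} subwords:
\begin{enumerate}
\item $ii$;
\item $iji$, where $|i-j|=1$ and $1<i,j<n+1$;
\item $ijij$, where $\{i,j\}=\{1,2\}$ or $\{n,n+1\}$.
\end{enumerate}
The equivalence classes of FC words are the sets of reduced expressions of the fully commutative elements of the Coxeter group~\cite{Stembridge}. The set of FC words is closed under taking subwords, under \emph{reversal}, and under the \emph{reflection} $i\mapsto n+2-i$.

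The following fact is standard in the theory of partially commutative monoids.

\begin{lemma}\label{lem:projection}
We have $w\sim w'$ if and only if $w|_{i,i+1}=w'|_{i,i+1}$ for $1\leq i\leq n$.
\end{lemma}

\begin{proof}
Commutations preserve these restrictions. Conversely, suppose that the restrictions agree and that $w$ begins with $a$. The first $a$ in $w'$ has no $a\pm1$ before it, so it can be moved to the front. Delete it from both words and induct.
\end{proof}

\subsection{Temperley--Lieb algebras}

The algebra $\TL(\Ct_n)$ is the unital $\Z[\delta]$-algebra with generators $b_1,\dots,b_{n+1}$, subject to $b_ib_j=b_jb_i$ for $|i-j|>1$ and to
\[
b_i^2=\delta b_i,\qquad b_ib_jb_i=b_i,\qquad b_ib_jb_ib_j=2b_ib_j,
\]
with indices as in (1), (2) and (3), respectively. For a word $w=i_1\cdots i_r$ put $b_w=b_{i_1}\cdots b_{i_r}$, which depends only on the class of $w$. Every forbidden subword can be shortened by a relation, so the elements $b_w$, one for each class of FC words, span the algebra. They form its \emph{monomial basis}; see~\cite{Graham} and~\cite[\S2]{Green2006}.

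\section{Combinatorics of words in type affine $C$}\label{sec:comb}

\subsection{Zigzags, peaks and alternating words}

A \emph{walk} on $[1,m]$ is a nonempty finite sequence in $\{1,\dots,m\}$ whose neighboring terms differ by $1$. It \emph{turns} at a term whose two neighbors are equal, and it is a \emph{zigzag} if it turns only at $1$ and $m$. The visits of a zigzag to $1$ and to $m$ alternate. For words we always take $m=n+1$. A word that is a walk is equivalent only to itself.

A word $u$ is \emph{alternating} if, for $1\leq i\leq n$, no two neighboring letters of $u|_{i,i+1}$ are equal. For $2\leq i\leq n$, the \emph{left} and \emph{right peaks} at $i$ are the zigzags
\[
L_i=i\,(i-1)\cdots 2\,1\,2\cdots(i-1)\,i,\qquad
R_i=i\,(i+1)\cdots n\,(n+1)\,n\cdots(i+1)\,i.
\]

\subsection{Preparatory lemmas}

\begin{lemma}\label{lem:peak}
Let $2\leq i\leq n$.
\begin{enumerate}
\item If $a\leq i$, then neither $L_i\,a$ nor $a\,L_i$ is FC.
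\item If $ivi$ is FC and all letters of $v$ are less than $i$, then $ivi=L_i$.
\end{enumerate}
The reflected statements hold for $R_i$.
\end{lemma}

\begin{proof}
(1) By reversal it suffices to treat $L_i\,a$, and the case $a=i$ is clear. If $a<i$, move the final $a$ to the left until it meets $a+1$. This produces the forbidden subword $a\,(a+1)\,a$ if $a>1$, and $2121$ if $a=1$.

(2) We induct on $i$, the case $i=2$ being clear. Let $i>2$. If $i-1$ occurred at most once in $v$, we could move the other letters of $v$ out and obtain $ii$ or $i\,(i-1)\,i$. So it occurs at least twice. By induction, two successive occurrences are the ends of a subword $L_{i-1}$, and by (1) this subword is all of $v$.
\end{proof}

\begin{lemma}\label{lem:zigzag}
If an FC word has a subword $z$ that is a zigzag turning at both $1$ and $n+1$, then the whole word is a zigzag.
\end{lemma}

\begin{proof}
By reversal and induction, it is enough to show that $za$ is a zigzag whenever $a$ is a letter and $za$ is FC. Every letter occurs in $z$. Let $v$ be the part of $z$ after its last $a$. Then $v$ is a walk avoiding $a$, so by reflection we may assume that its letters are less than $a$.

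If $a\leq n$, then $ava=L_a$ by Lemma~\ref{lem:peak}(2), and $za$ is a zigzag. If $a=n+1$, then $z$ ends in $n\,(n+1)\,v$, and $v$ begins with $n$. The letter $n$ must occur again in $v$, since otherwise moving $a$ to the left gives $n\,(n+1)\,n\,(n+1)$. As $v$ is a zigzag avoiding $n+1$, it equals $L_n$, and again $za$ is a zigzag.
\end{proof}

\subsection{The shape of a fully commutative word}

\begin{proposition}\label{prop:shape}
Let $w$ be an FC word that is not a zigzag. Up to equivalence, $w$ is obtained from an alternating word $u$ by neither, one, or both of the following substitutions:
\begin{enumerate}
\item[(L)] the smallest letter $i$ of $u$, which occurs once and satisfies $2\leq i\leq n$, is replaced by $L_i$;
\item[(R)] the largest letter $j$ of $u$, which occurs once and satisfies $2\leq j\leq n$, is replaced by $R_j$.
\end{enumerate}
If both are made, then $i<j$.
\end{proposition}

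\begin{proof}
Call $i\leq n$ a \emph{left letter} of $w$ if $w|_{i,i+1}$ has the subword $ii$, and call $j\geq2$ a \emph{right letter} if $w|_{j-1,j}$ has the subword $jj$. A word is alternating exactly when it has no letter of either kind.

Let $i$ be a left letter, and take two successive occurrences of $i$ with no $i+1$ between them. Move the larger letters between them, in order, to just after the second $i$. Since $11$ is forbidden we have $i\geq2$, and Lemma~\ref{lem:peak}(2) gives $w\sim xL_iy$.

We claim that all letters of $x$ and $y$ exceed $i$. If not, then by reversal we may assume that $y$ begins with $va$, where $a\leq i$ and the letters of $v$ exceed $i$. If $a<i$, then $a$ commutes with the letters of $v$, contrary to Lemma~\ref{lem:peak}(1). If $a=i$, then $ivi=R_i$, so $L_i\,v\,i$ is a zigzag turning at both $1$ and $n+1$. By Lemma~\ref{lem:zigzag}, $xL_iy$ is a zigzag, and hence so is $w$. This contradiction proves the claim.

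By reflection, if $j$ is a right letter, then all the letters $\geq j$ can be gathered into one subword $R_j$. Since $R_j$ has no left letter, every left letter of $w$ is less than $j$.

Now let $i$ be the largest left letter and $j$ the smallest right letter, with $i=0$ or $j=n+2$ if there is none. Gather $L_i$ and then $R_j$, where they exist. The second step keeps $L_i$ intact, because it moves all of its letters or none. Replace these peaks by the single letters $i$ and $j$, and call the result $u$. A left or right letter of $u$ occurs at least twice, so it lies strictly between $i$ and $j$. It is then a left or right letter of $w$, contrary to the choice of $i$ and $j$. Hence $u$ is alternating.
\end{proof}

\section{Diagram algebras}\label{sec:diagrams}

We recall the construction of~\cite{ErnstI}, which is summarized in~\cite[\S4]{ErnstII}.

\subsection{Decorated diagrams}

Take a rectangle with nodes $1,\dots,n+2$ on its north face and nodes $1',\dots,(n+2)'$ directly below them on its south face. A \emph{diagram}, considered up to isotopy, consists of disjoint \emph{edges} in the rectangle: arcs that pair off the nodes, and possibly loops. An edge is \emph{propagating} if it joins the two faces. We write $\av(d)$ for the number of edges of $d$ with both ends on the north face, so that $n+2-2\av(d)$ edges propagate.

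If $\av(d)>0$, the edges may carry \emph{closed} decorations $\bc,\bt$ and \emph{open} decorations $\wc,\wt$. It must be possible to pull the closed ones to the left wall and the open ones to the right wall, all at once and without crossing edges. In particular, among the propagating edges only the leftmost can carry closed decorations, and only the rightmost can carry open ones.

The decorations on an edge form a single \emph{block}, read cyclically on a loop, with one exception. If $\av(d)=1$, a new block begins on a propagating edge whenever a decoration on another propagating edge intervenes in height, and the vertical order of the blocks is part of the diagram.

The product $dd'$ is formed by placing $d$ above $d'$ and merging blocks according to these rules. Let $\Ph$, written $\Ph^{LR}_{n+2}(\Omega)$ in~\cite{ErnstII}, be the resulting $\Z[\delta]$-algebra modulo the following relations. Within a block,
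\[
\bc\bc=\bt,\qquad \bc\bt=\bt\bc=2\,\bc,\qquad
\wc\wc=\wt,\qquad \wc\wt=\wt\wc=2\,\wc.
\]
In addition, a loop that is undecorated, or whose only decoration is one triangle, is replaced by the scalar $\delta$. No relation changes the value of $\av$.

A diagram is \emph{irreducible} if it has no such loop and no block has two adjacent decorations that are both closed or both open. The irreducible diagrams form a basis of $\Ph$~\cite[\S3]{ErnstI}. Indeed, count a triangle as two circles. In whatever order the relations are applied, a maximal run of $m$ circles of one kind in a block ends as a circle ($m$ odd) or a triangle ($m$ even), with coefficient $2^{\lfloor(m-1)/2\rfloor}$, so normal forms are unique.

\subsection{Simple and admissible diagrams}

We call the vertical line through $p$ and $p'$ \emph{column $p$}. For $1\leq i\leq n+1$, the \emph{simple diagram} $d_i$ has a \emph{cup} joining $i$ to $i+1$, a \emph{cap} joining $i'$ to $(i+1)'$, and a vertical edge in each remaining column. The cup and the cap of $d_1$ each carry one $\bc$, those of $d_{n+1}$ each carry one $\wc$, and there are no other decorations. The algebra $\DTL(\Ct_n)$ is the unital subalgebra of $\Ph$ generated by the simple diagrams.

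The \emph{admissible} diagrams are the irreducible diagrams that satisfy the five axioms of~\cite[\S4]{ErnstI}. We will not need the axioms themselves, only the following result, which~\cite{ErnstII} also takes as input.

\begin{proposition}[Ernst~\cite{ErnstI}]\label{prop:admissible}
The admissible diagrams form a $\Z[\delta]$-basis of $\DTL(\Ct_n)$. \qed
\end{proposition}

\section{Main results}\label{sec:main}

\subsection{The homomorphism}

The simple diagrams satisfy the relations of $\TL(\Ct_n)$. The commutations and the relations $d_id_jd_i=d_i$ are isotopies, and the loop in $d_i^2$ has value $\delta$. The product $d_1d_2d_1d_2$ differs from $d_1d_2$ only in having the block $\bc\bc\bc=2\,\bc$ in place of $\bc$, and the remaining relations follow by symmetry. So $b_i\mapsto d_i$ defines a surjective homomorphism
\[
\theta:\TL(\Ct_n)\to\DTL(\Ct_n).
\]

For a word $w=i_1\cdots i_r$, the \emph{stack} $S(w)$ is the picture obtained by placing $d_{i_1},\dots,d_{i_r}$ from top to bottom, without deforming edges or applying relations. It represents $\theta(b_w)$, and each letter of $w$ contributes one cup and one cap to it.

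\subsection{Reading a word from its diagram}

\begin{lemma}\label{lem:avalue}
Let $w$ be a nonempty word. If $w$ is a walk, then $S(w)$ has no loops, and all its edges propagate except the cup of the first letter and the cap of the last. If $w$ is FC and is not a walk, then $\av(S(w))\geq2$.
\end{lemma}

\begin{proof}
For the first statement we induct on the length, appending $j=i\pm1$ to a walk that ends in $i$. The new cup joins a propagating edge to one end of the last cap, and a vertical edge of $d_j$ joins the other end of that cap to the south face. So this cup and cap become part of a propagating edge, and the other propagating edges are simply extended.

An FC word that is not a walk has a subword $ij$ with $|i-j|>1$. The stack $S(ij)$ has only $n-2$ propagating edges, and $S(w)$ cannot have more.
\end{proof}

\begin{lemma}\label{lem:walk}
If the FC word $w$ is a walk, then $\theta(b_w)$ is an irreducible diagram. Distinct FC walks give distinct diagrams.
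\end{lemma}

\begin{proof}
Suppose that $w$ is not a zigzag. Then it has a subword $iji$ with $1<j<n+1$, and $i\in\{1,n+1\}$ because $w$ is FC. The only letter that could precede or follow this subword is $j$, which is forbidden. So $w$ is a zigzag or one of the two words $121$ and $(n+1)\,n\,(n+1)$.

From top to bottom, the decorations of $S(w)$ spell $w|_{1,n+1}$, with $\bc\bc$ for each $1$ and $\wc\wc$ for each $n+1$. By Lemma~\ref{lem:avalue}, all except those on the first cup and the last cap lie on propagating edges. There are $n\geq2$ propagating edges, so the leftmost and the rightmost are different, and the blocks on them are the maximal closed runs and open runs in order of height. No block has more than two decorations: in a zigzag the letters $1$ and $n+1$ alternate, and each exceptional word has just two decorations on propagating edges. Replacing each pair by a triangle therefore gives an irreducible diagram, with coefficient $1$.

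This diagram displays the first letter of $w$, the last letter, and $w|_{1,n+1}$. The restriction identifies the two exceptional words. A zigzag is determined by the three data, since it is monotone before, between and after its visits to $1$ and $n+1$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:alternating}
Let $u$ be an alternating word with $\av(S(u))\geq2$. Then:
\begin{enumerate}
\item $\theta(b_u)$ is an irreducible diagram $d_u$;
\item the edge of $d_u$ leaving node $1$ is undecorated or begins with $\bc$, and the edge leaving node $n+2$ is undecorated or begins with $\wc$;
\item among such words, $d_u$ determines $u$ up to equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow an edge of $S(u)$ and list the columns it visits, counting each cup or cap as one step. This gives a walk on $[1,n+2]$, read cyclically for a loop, which we call the \emph{track} of the edge.

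Let $1<p<n+2$. Column $p$ is interrupted exactly by the letters $p-1$ and $p$, whose cups and caps lie to its left and to its right, respectively. Two successive steps that meet in column $p$ are thus the cap of one letter of $u|_{p-1,p}$ and the cup of the next. These letters differ, so the track does not turn at $p$. Hence \emph{every track is a zigzag on $[1,n+2]$}.

A step carries $\bc$ exactly when it enters or leaves column $1$. So a turn at $1$ contributes $\bc\bc$, while an end of the track at $1$ contributes a single $\bc$, unless the track has no steps. The same holds for column $n+2$ and $\wc$. Since visits to $1$ and $n+2$ alternate, these contributions are exactly the maximal closed runs and open runs on the edge. A loop turns at its leftmost and rightmost columns, so it has runs of both kinds. Replacing each pair by a triangle therefore gives an irreducible diagram, with coefficient $1$. This proves (1) and (2).

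It also shows that \emph{the triangles on an edge of $d_u$ list the turns of its track, in order}. A track is determined by its turns and its ends, if it has any, so $d_u$ determines all the tracks. Now the number of occurrences of $i$ in $u$ is half the total number of steps between columns $i$ and $i+1$. For $1<p<n+2$, the first letter of $u|_{p-1,p}$, if there is one, is $p-1$ or $p$ according as the track from node $p$ starts to the left or to the right. We thus know the length and the first letter of $u|_{p-1,p}$, and these determine it because its letters alternate. Lemma~\ref{lem:projection} gives (3).
\end{proof}

\begin{example}
Figure~\ref{fig:example} shows the case $n=3$ and $u=132413$. The edge from $5$ to $5'$ has a single triangle $\bt$, so its track is $5,4,3,2,1,2,3,4,5$. Each of the other four edges has one step. Halving the step counts shows that the letters $1,2,3,4$ occur $2,1,2,1$ times. The tracks from nodes $2,3,4$ start to the left, right and left, so the restrictions are $121$, $323$ and $343$.
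\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62]
\draw[gray,thick] (0,0) rectangle (6,4.5);
\foreach \p in {1,...,5} {\node[above] at (\p,4.5) {\tiny $\p$};}
\foreach \p/\q in {1/4.5,3/4.5,2/3,4/3,1/1.5,3/1.5}
{\draw (\p,\q) arc (180:360:.5); \draw (\p,\q-1.5) arc (180:0:.5);}
\draw (5,4.5)--(5,3) (1,3)--(1,1.5) (5,1.5)--(5,0);
\foreach \q in {4,3.5,1,.5} {\node[bdot] at (1.5,\q) {};}
\foreach \q in {2.5,2} {\node[wdot] at (4.5,\q) {};}
\node at (7,2.25) {$=$};
\begin{scope}[xshift=8cm]
\draw[gray,thick] (0,0) rectangle (6,4.5);
\foreach \p in {1,...,5} {\node[above] at (\p,4.5) {\tiny $\p$};}
\foreach \p in {1,3}
{\draw (\p,4.5) arc (180:360:.5); \draw (\p,0) arc (180:0:.5);}
\draw (5,4.5)--(5,0);
\foreach \q in {4,.5} {\node[bdot] at (1.5,\q) {};}
\foreach \q in {3.25,1.25} {\node[wdot] at (5,\q) {};}
\node at (5,2.25) {$\bt$};
\end{scope}
\end{tikzpicture}
\caption{The stack of $u=132413$, with commuting letters drawn side by side, and the irreducible diagram $d_u$.}\label{fig:example}
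\end{figure}

\subsection{Proof of injectivity}

\begin{proposition}\label{prop:read}
For every FC word $w$, the element $\theta(b_w)$ is an irreducible diagram $d_w$. If $w$ and $w'$ are FC and $d_w=d_{w'}$, then $w\sim w'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:avalue}, $\av(S(w))$ is $0$, $1$, or at least $2$ according as $w$ is empty, a walk, or neither. So we may treat these cases separately. The first is trivial and the second is Lemma~\ref{lem:walk}. In the third, we may assume that $w$ is obtained from an alternating word $u$ as in Proposition~\ref{prop:shape}.

By Lemma~\ref{lem:avalue}, the stack $S(L_i)$ has the same edges as $d_i$, up to isotopy. Its two decorations $\bc$ lie on the leftmost propagating edge, which joins $1$ to $1'$ because $i\geq2$. When (L) is made, $u$ does not contain the letter $1$, so column $1$ is an undecorated edge of $S(u)$. The only effect of (L) is therefore to put $\bc\bc=\bt$ on this edge. Likewise, the only effect of (R) is to put $\wt$ on the undecorated edge from $n+2$ to $(n+2)'$. In particular $\av(S(u))=\av(S(w))\geq2$, so Lemma~\ref{lem:alternating} applies to $u$. Thus $\theta(b_w)$ is $d_u$ with these triangles added, which is an irreducible diagram.

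By Lemma~\ref{lem:alternating}(2), the substitution (L) was made if and only if the edge of $d_w$ leaving node $1$ begins with $\bt$, and similarly for (R). So $d_w$ shows which substitutions were made. Erasing the added triangles gives $d_u$, and hence the class of $u$ by Lemma~\ref{lem:alternating}(3). This gives $i$ and $j$, the smallest and largest letters of $u$. It also gives the class of $w$, since a letter of $u$ that commutes with $i$ commutes with every letter of $L_i$, the same holds for $j$ and $R_j$, and the two peaks commute if $i$ and $j$ do.
\end{proof}

\begin{theorem}[Ernst~\cite{ErnstII}]\label{thm:main}
For every $n\geq2$, the map $\theta:\TL(\Ct_n)\to\DTL(\Ct_n)$ is an isomorphism of $\Z[\delta]$-algebras. It restricts to a bijection from the monomial basis onto the set of admissible diagrams.
\end{theorem}

\begin{proof}
The monomials $b_w$, one for each class of FC words, span $\TL(\Ct_n)$. By Proposition~\ref{prop:read}, their images are distinct irreducible diagrams, and so are linearly independent. Hence the surjection $\theta$ is injective, and the diagrams $d_w$ form a basis of $\DTL(\Ct_n)$.

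By Proposition~\ref{prop:admissible}, the diagrams $d_w$ and the admissible diagrams have the same span. Both sets are contained in the basis of irreducible diagrams of $\Ph$, so they are equal.
\end{proof}

\section{Closing remarks}\label{sec:closing}

Since $\theta$ carries a basis to a basis, Theorem~\ref{thm:main} remains true after any change of scalars. In particular, it holds over $\Z[v,v^{-1}]$ with $\delta=v+v^{-1}$, where $\TL(\Ct_n)$ is a quotient of the Hecke algebra.

We used only that the monomials span $\TL(\Ct_n)$, so the argument also proves their linear independence without reference to the Hecke algebra. Finally, the proofs of Lemmas~\ref{lem:walk} and~\ref{lem:alternating} and Proposition~\ref{prop:read} compute $\theta^{-1}$ on each admissible diagram. A different construction of the inverse is given in~\cite{BCF}.

\end{document}
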